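# Inertial collisions of viscoelastic solids in arbitrary containers: the contact law and the optimal time regularity of contact forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of weak solutions for inertial (self-)collisions of Lipschitz viscoelastic solids in an arbitrary open container. The solutions satisfy the variational inequality on the whole regular tangent cone to the set of admissible deformations. We describe this cone pointwise and disprove a conjecture of Češík, Gravina and Kampschulte about it. The accumulated contact force is Hölder continuous in time, with the optimal exponent $p/(5p-2)$ for energies of $W^{2,p}$-type, $p>2$. An example shows that the contact force of every solution can be singular in time. The construction uses a minimizing movement scheme with a single time scale.

## 1. Introduction

We study the equation
$$\rho\,\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=f+\sigma \tag{1.1}$$
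for the deformation $\eta$ of a second-grade viscoelastic solid with reference configuration $Q$. The solid may neither penetrate itself nor leave a container $\Omega$, and $\sigma$ is the reaction to these constraints.

Measure-valued contact forces were obtained in the static case by Palmer and Healey [PH17], and for Lipschitz bodies by Palmer [Pal18]. Češík, Gravina and Kampschulte solved the inertial problem for $C^{1,\alpha}$ boundaries in [ČGK24], and for Lipschitz $Q$ and $\Omega$ in [ČGK23, Theorem 2.2]. The latter is the strongest result known to us. It gives a contact force without atoms in time, and a variational inequality on a cone $T^0_\eta(\mathcal E)$ of strictly interior directions. In [ČGK23, Remark 5.7] the authors conjecture that this cone describes the regular tangent cone $\widehat T_\eta(\mathcal E)$. They also remark, without proof, that their technique is compatible with the latter cone.

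Under the same constitutive assumptions, we improve their theorem in three ways.

* The container is any open set. Thin walls, needles, cusps and fractal obstacles are allowed.
* The variational inequality holds on all of $\widehat T_\eta(\mathcal E)$, which we characterize. The conjecture fails already for two polyhedra, and our contact law excludes tangential forces that the law of [ČGK23] permits.
* The absence of atoms becomes a Hölder estimate with the optimal exponent.

One would like to go further and obtain $\sigma\in L^1((0,T);M(\partial Q))$. We show that this is false under these assumptions.

The existence proofs in [ČGK23, ČGK24] use the two time scales of [BKS23]. A single scale is treated in [ČS23], under a semiconvexity estimate and up to the first collision. We use De Giorgi's variational interpolants [AGS05, Section 3.1], which give the energy inequality in [ČGK23] and [BKK26]. The new point is to take their average as the next velocity, somewhat as in discrete gradient methods [MQR99]. This yields a single-scale scheme that is stable with no convexity of the energy or of the constraint.

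Several other ideas are borrowed. Uniformly admissible directions are Rockafellar's hypertangents [Roc79]. The use of the Hahn–Banach theorem to produce the force goes back to [PH17, Pal18]. The Minty argument and the boundary-layer test functions are adapted from [ČGK23, ČGK24].

Section 2 contains the assumptions and results. Sections 3 and 4 treat the geometry of contact and the admissible directions. The scheme is introduced in Section 5, and the main theorem is proved in Section 6. Section 7 contains the examples on time regularity.

## 2. Assumptions and main results

### 2.1. Viscoelastic solids

Let $Q\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary, possibly disconnected. Let $\Omega\subset\mathbb R^n$ be open, $p>n$ and $\rho>0$. Function spaces consist of $\mathbb R^n$-valued maps on $Q$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.

The solid is clamped on a closed, possibly empty, set $\Gamma\subset\partial Q$. We write $W^{2,p}_\Gamma$ for the maps in $W^{2,p}$ vanishing on $\Gamma$, and set
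$$\mathcal E=\{\eta\in W^{2,p}:\ \det\nabla\eta>0\text{ on }\overline Q,\ \ \eta|_Q\text{ injective},\ \ \eta(Q)\subset\Omega,\ \ \eta=\eta_0\text{ on }\Gamma\}.$$
These are the finite-energy elements of the class used in [ČGK23], since for local diffeomorphisms injectivity is equivalent to the Ciarlet–Nečas condition. As in that paper, $\eta_0\in\mathcal E$ is injective on $\Gamma$ and $\eta_0(\Gamma)\subset\Omega$. We give $\mathcal E$ the topology of $C^1(\overline Q)$.

The following assumptions on $E\colon W^{2,p}\to(-\infty,\infty]$ and $R\colon W^{2,p}\times W^{1,2}\to[0,\infty)$ are those of [ČGK23], in places slightly weakened.

* **(E.1)** $E$ is bounded below, and is finite whenever $\inf\det\nabla\eta>0$.
* **(E.2)** On each sublevel set of $E$, $\det\nabla\eta$ has a positive lower bound.
* **(E.3)** On each sublevel set of $E$, $\|\nabla^2\eta\|_{L^p}$ is bounded.
* **(E.4)** $E$ is weakly lower semicontinuous and strongly continuous.
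* **(E.5)** Where $E$ is finite it has a Gateaux derivative $DE$, bounded on sublevel sets. If $\eta_k\rightharpoonup\eta$ in a sublevel set and the convergence is strong locally in $\overline Q\setminus\Gamma$, then $DE(\eta_k)\langle\varphi\rangle\to DE(\eta)\langle\varphi\rangle$ for $\varphi\in W^{2,p}_\Gamma$.
* **(E.6)** Let $\eta_k\rightharpoonup\eta$ in a sublevel set. For $\psi\in C^\infty(\overline Q;[0,1])$ vanishing on $\Gamma$, put $g_k^\psi=(DE(\eta_k)-DE(\eta))\langle\psi(\eta_k-\eta)\rangle$. Then $\liminf g_k^\psi\ge0$. If $g_k^\psi\to0$ for all such $\psi$, the convergence is strong locally in $\overline Q\setminus\Gamma$.
* **(R.1)** $R(\eta,\cdot)$ is weakly lower semicontinuous.
* **(R.2)** $R(\eta,\cdot)$ is convex and $2$-homogeneous.
* **(R.3)** $c\|b\|_{W^{1,2}}^2\le\|b\|^2+R(\eta,b)$, with $c>0$ uniform for $\eta\in\mathcal E$ in bounded subsets of sublevel sets of $E$.
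* **(R.4)** $R(\eta,\cdot)$ has a Gateaux derivative $D_2R$, bounded on bounded sets. If $\eta_k\rightharpoonup\eta$ and $b_k\rightharpoonup b$, then $D_2R(\eta_k,b_k)\langle\varphi\rangle\to D_2R(\eta,b)\langle\varphi\rangle$ for $\varphi\in W^{1,2}$.

By homogeneity, $D_2R(\eta,b)\langle b\rangle=2R(\eta,b)$, and $\|D_2R(\eta,b)\|_{(W^{1,2})^*}\le C\|b\|_{W^{1,2}}$ for bounded $\eta$.

### 2.2. Contact and weak solutions

We treat the obstacle as an immobile body. Put $Y=\overline Q\sqcup\Omega^c$. On $\Omega^c$, deformations are extended by the identity and vector fields by zero. A *contact pair* of $\eta\in\mathcal E$ is a pair $(x,y)\in\overline Q\times Y$ with $x\ne y$ and $\eta(x)=\eta(y)$. The points $x$ that occur in such pairs form the *contact set*.

For $y\in Y$, let $I(y)$ be the set of vectors $a$ such that $y'+\varepsilon a'\in Y$ for all $y'\in Y$ near $y$, all $a'$ near $a$ and all small $\varepsilon>0$. Here the sum is taken in the piece of $Y$ containing $y$. By [RW98, Theorem 6.36], $I(y)$ is the interior of the regular tangent cone at $y$, so it is convex. It is nonempty for $y\in\partial Q$. We call
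$$I_\eta(y)=\nabla\eta(y)I(y)$$
the cone of *inward vectors*. The condition $a\in I_\eta(y)$ is open in $(\eta,y,a)$.

**Definition 2.1.** For a contact pair $(x,y)$ of $\eta$, the *approach cone* $A_\eta(x,y)$ consists of all limits
$$w=\lim_{k\to\infty}\frac{\eta_k(y_k)-\eta_k(x_k)}{\varepsilon_k},\qquad \eta_k\to\eta\text{ in }\mathcal E,\quad x_k\to x,\ y_k\to y\text{ in }Y,\quad\varepsilon_k\searrow0. \tag{2.1}$$
The *relative tangent cone* is $K_\eta(x,y)=\mathbb R^n\setminus\operatorname{int}A_\eta(x,y)$. We set
$$\mathcal C_\eta=\{u\in C(\overline Q):\ u(x)-u(y)\in K_\eta(x,y)\text{ for all contact pairs}\},$$
$$\mathcal C^\circ_\eta=\{u\in C(\overline Q):\ u(x)-u(y)\notin A_\eta(x,y)\text{ for all contact pairs}\}.$$

We compare these with three cones from [ČGK23].

* $T_\eta(\mathcal E)$ consists of the initial velocities of $C^1$ curves in $W^{2,p}$ that start at $\eta$ and stay in $\mathcal E$.
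* $\widehat T_\eta(\mathcal E)$ consists of the $\varphi$ whose $W^{2,p}$-distance from $T_{\bar\eta}(\mathcal E)$ tends to $0$ as $\bar\eta\to\eta$ in $\mathcal E$. It thus contains exactly the directions that can be approximated by admissible ones along every approximation of $\eta$.
* $T^0_\eta(\mathcal E)$ consists of the $\varphi\in W^{2,p}_\Gamma$ with $\varphi(x)\in I_\eta(x)$ at contact with the obstacle and $\varphi(x)-\varphi(y)\in I_\eta(x)-I_\eta(y)$ at self-contact.

Let $\mathcal V=C([0,T];W^{2,p}_\Gamma)\cap C^1([0,T];L^2)$. For $\varphi\in\mathcal V$, put
$$L(\varphi)=\int_0^T\Big(DE(\eta)\langle\varphi\rangle+D_2R(\eta,\partial_t\eta)\langle\varphi\rangle-\rho\langle\partial_t\eta,\partial_t\varphi\rangle-\langle f,\varphi\rangle\Big)dt-\rho\langle\eta^*,\varphi(0)\rangle.$$

**Definition 2.2** (cf. [ČGK23, Definitions 2.1 and 4.4]). Let $\eta\in L^\infty((0,T);W^{2,p})\cap W^{1,2}((0,T);W^{1,2})$ take values in $\mathcal E$, with bounded energy and $\eta(0)=\eta_0$. Let $d\sigma=g\,d|\sigma|$ be a finite vector measure on $[0,T]\times\partial Q$. We call $\eta$ a *weak solution with contact force $\sigma$* if the following hold.

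1. $L(\varphi)=\int\varphi\cdot d\sigma$ for all $\varphi\in\mathcal V$ vanishing near $T$.
2. The measure $\sigma$ is supported in the contact set, and for $|\sigma|$-a.e. $(t,x)$ we have $g(t,x)\cdot a\ge0$ for all $a\in I_{\eta(t)}(x)$.
3. $\int\phi(t,\eta(t,x))\cdot d\sigma=0$ for all $\phi\in C_c([0,T]\times\Omega;\mathbb R^n)$.

Any such $\eta$ belongs to $C([0,T];C^1(\overline Q))$. In [ČGK23] one also requires $L(\varphi)\ge0$ when $\varphi(t)\in T^0_{\eta(t)}(\mathcal E)$. This is contained in part (i) of the next theorem.

### 2.3. Statement of the main results

**Theorem 2.3.** *Assume (E.1)–(E.6) and (R.1)–(R.4), and let $\Omega$ be any open set. For all $T>0$, $\eta^*\in L^2$ and $f\in L^2((0,T);L^2)$ there is a weak solution with contact force that has the following properties.*

*(i) We have $\int u\cdot d\sigma\ge0$ for every $u\in C([0,T]\times\overline Q)$ with $u(t)\in\mathcal C_{\eta(t)}$ for all $t$. In particular, $L(\varphi)\ge0$ for all $\varphi\in\mathcal V$ that vanish near $T$ and satisfy $\varphi(t)\in\widehat T_{\eta(t)}(\mathcal E)$ for all $t$.*

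*(ii) For $0\le s\le t\le T$,*
$$|\sigma|([s,t]\times\partial Q)\le C(t-s)^\gamma,\qquad\gamma=\min\Big\{\frac p{5p-2},\frac14\Big\}.$$
*The constant depends on $\eta^*$ and $f$ only through bounds for their norms.*

*(iii) The velocity is weakly continuous in $L^2$, and for every $t\in[0,T]$,*
$$E(\eta(t))+\frac\rho2\|\partial_t\eta(t)\|^2+\int_0^t2R(\eta,\partial_t\eta)\,ds\le E(\eta_0)+\frac\rho2\|\eta^*\|^2+\int_0^t\langle f,\partial_t\eta\rangle\,ds. \tag{2.2}$$

Note that $\gamma=p/(5p-2)$ whenever $p\ge2$, and hence whenever $n\ge2$.

**Theorem 2.4.** *For every $\eta\in\mathcal E$,*
$$\widehat T_\eta(\mathcal E)=\mathcal C_\eta\cap W^{2,p}_\Gamma\supset T^0_\eta(\mathcal E).$$
*For two polyhedra in $\mathbb R^3$, this cone can be strictly larger than the closure of $T^0_\eta(\mathcal E)$.*

**Theorem 2.5.** *Let $\rho=1$, $f=0$, $\Gamma=\emptyset$, $\eta_0=\mathrm{id}$ and $\Omega=\{x_n>0\}$.*

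*(a) Let $p>\max\{n,2\}$ and $Q=(0,1)^n$. Let $(E,R)$ satisfy the assumptions, where*
$$E(\eta)=\int_QW(\nabla\eta)+\tfrac1p|\nabla^2\eta|^p\,dx,$$
*$W$ is $C^1$ on $\{\det>0\}$, and $W\ge0=W(\mathrm{Id})$. For every positive function $\omega(\delta)=o(\delta^\gamma)$ there is $\eta^*\in L^2$ such that every weak solution with contact force that satisfies (2.2) for a.e. $t$ obeys*
$$\limsup_{\delta\searrow0}\frac{|\sigma|([0,\delta]\times\partial Q)}{\omega(\delta)}=\infty.$$

*(b) For $n=1$ and $p=2$ there are $Q$, $\eta^*$ and a pair $(E,R)$ satisfying the assumptions with the following property. For every weak solution with contact force there is $t_0>0$ such that the restriction of $\sigma$ to $[0,t_0]$ is nonzero and is carried by a Lebesgue null set of times.*

Part (a) covers the standard energies of [HK09]. It also rules out $\sigma\in L^q((0,T);M(\partial Q))$ for $q>(5p-2)/(4p-2)$.

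The dissipation in part (b) is nonlocal. We do not decide whether the force is absolutely continuous for the usual local dissipations. Nor do we claim the variational inequality on the larger, generally nonconvex, cone $T_\eta(\mathcal E)$; see [ČGK23, Remark 5.6] for the obstruction.

## 3. The geometry at collision

Nearby points $x,x'\in\overline Q$ can be joined in $\overline Q$ by a path of length at most $C|x-x'|$. Therefore, if $\eta_k\to\eta$ in $C^1$ and $x_k,x_k'\to x$ in $Y$, then
$$\eta_k(x_k')-\eta_k(x_k)=\nabla\eta(x)(x_k'-x_k)+o(|x_k'-x_k|). \tag{3.1}$$

**Lemma 3.1.** *Let $\eta\in W^{2,p}$ satisfy $\det\nabla\eta>0$ on $\overline Q$ and $\eta=\eta_0$ on $\Gamma$.*

*(i) There is $r>0$ such that every $\bar\eta$ with $\|\bar\eta-\eta\|_{C^1}<r$ has positive Jacobian and satisfies $\bar\eta(x)\ne\bar\eta(y)$ for $x,y\in\overline Q$ with $0<|x-y|<r$.*

*(ii) We have $\eta\in\mathcal E$ if and only if $\eta(x)\neq\eta(y)$ for all $x\in Q$ and $y\in Y\setminus\{x\}$.*

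*(iii) If $\eta$ is a $C^1$-limit of elements of $\mathcal E$, then $\eta\in\mathcal E$.*

*Proof.* Part (i) follows from (3.1) and compactness. Part (ii) holds because $\eta$ is open on $Q$ and $Q$ is dense in $\overline Q$.

For (iii), let $\eta_k\to\eta$, $x\in Q$ and $y\ne x$. Take a small ball $B\subset Q$ around $x$ that does not contain $y$. By the stability of the degree, $\eta_k(B)$ contains a fixed neighborhood of $\eta(x)$ for large $k$. Since $\eta_k(y)\notin\eta_k(B)$, we get $\eta(y)\ne\eta(x)$. ∎

Thus the contact set lies in $\partial Q$, and limits of contact pairs are contact pairs. At self-contact we have $A_\eta(y,x)=-A_\eta(x,y)$. By the assumption on $\eta_0|_\Gamma$, we may therefore always order a contact pair so that $x\notin\Gamma$.

**Lemma 3.2.** *Let $(x,y)$ be a contact pair, $a\in I_\eta(x)$ and $b\in I_\eta(y)\cup\{0\}$. Then $0\in K_\eta(x,y)$, and*
$$w+a-b\notin A_\eta(x,y)\qquad\text{for all }w\in K_\eta(x,y).$$

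*Proof.* Write $A=A_\eta(x,y)$ and $\hat a=\nabla\eta(x)^{-1}a$. Suppose that (2.1) holds with limit $a$. For small $\delta$ and large $k$, the ball $B_k=x_k+\varepsilon_kB_\delta(\hat a)$ lies in $\overline Q$, and hence in $Q$. On $B_\delta(\hat a)$ the maps
$$h\mapsto\varepsilon_k^{-1}\big(\eta_k(x_k+\varepsilon_kh)-\eta_k(x_k)\big)$$
converge uniformly to the isomorphism $\nabla\eta(x)$. Their images therefore contain a fixed neighborhood of $a$. This gives $\eta_k(y_k)\in\eta_k(B_k)$, which contradicts Lemma 3.1(ii). So $a\notin A$. Since $A$ is a cone, $0\notin\operatorname{int}A$.

Next, replace $x_k$ by $x_k+\varepsilon_k\hat a$ and $y_k$ by $y_k+\varepsilon_k\nabla\eta(y)^{-1}b$ in (2.1). By (3.1), this shows $A-a+b\subset A$. As $a$ ranges over an open set, in fact $A-a+b\subset\operatorname{int}A$. This is the second claim. ∎

**Example 3.3.** Let $\Omega=\mathbb R^3$ and $\Gamma=\emptyset$. Let $\eta$ translate two reference polyhedra onto
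$$B_+=\{z\in(-1,1)^2\times(0,2):z_3>z_1-|z_2|\},\qquad B_-=\{z:-1<z_3<-|z_1|,\ |z_2|<2\}.$$
So a block with a notch rests on a ridge. The bodies touch along $\{0\}\times[-1,1]\times\{0\}$, and the tip of the notch is at the origin. We identify material points with their images. We claim that
$$A_\eta(x,y)=\{w_3\le0\}\qquad\text{for all contact pairs with }x\in\overline B_+,\ y\in\overline B_-. \tag{3.2}$$

Translating $B_+$ by $-\varepsilon_kw$ with $w_3\le0$ is admissible, which gives one inclusion. At every contact point, $I_\eta(y)=\{b_3<-|b_1|\}$. Away from the origin, $I_\eta(x)-I_\eta(y)=\{w_3>0\}$, and Lemma 3.2 gives the other inclusion.

At the origin, suppose that (2.1) holds with $w_3>0$. Passing to a subsequence, choose $s\in\{\pm1\}$ with $s(x_k)_2\ge0$, and put $a=(w_1,s|w_1|,w_3/2)$. The function $z_1-|z_2|$ does not increase from $x_k$ to $x_k+\varepsilon_ka$, so $x_k+\varepsilon_ka\in\overline B_+$. By (3.1), $w-a\in A_\eta(x,y)$, that is, $a-w\in A_\eta(y,x)$. But $a-w=(0,\ast,-w_3/2)\in I_\eta(y)$, which contradicts Lemma 3.2. This proves (3.2).

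On the other hand, both faces of the notch reach the origin, so there $I_\eta(x)\subset\{a_3>a_1+|a_2|\}$. Hence $I_\eta(x)-I_\eta(y)\subset\{w_3>w_1\}$. The field equal to $(2,0,1)$ on $B_+$ and to $0$ on $B_-$ thus lies in $\mathcal C^\circ_\eta$, but not in the closure of $T^0_\eta(\mathcal E)$.

**Remark 3.4.** In this example, conditions 2 and 3 of Definition 2.2 allow the force $(-1,0,1)$ at the tip of the notch. The contact law in Theorem 2.3(i) allows only vertical forces.

Similarly, on a flat floor $\Omega=\{x_n>0\}$ we have $A_\eta(x,y)\subset\{w_n\le0\}$ at contact with the obstacle. Thus (i) shows that contact does not change the total horizontal momentum. Conditions 2 and 3 alone allow a horizontal force at a corner of the body.

## 4. Admissible directions and test functions

Call $\varphi\in W^{2,p}_\Gamma$ *hypertangent* at $\eta\in\mathcal E$ if there is $r>0$ such that $\bar\eta+\varepsilon\bar\varphi\in\mathcal E$ whenever
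$$\bar\eta\in\mathcal E,\qquad\bar\varphi\in W^{2,p}_\Gamma,\qquad\|\bar\eta-\eta\|_{C^1}<r,\qquad\|\bar\varphi-\varphi\|_{C^1}<r,\qquad0\le\varepsilon<r.$$

**Proposition 4.1.** *The following hold.*

*(i) The set $\{(\eta,u):u\in\mathcal C^\circ_\eta\}$ is open in $\mathcal E\times C(\overline Q)$.*

*(ii) For each $\eta\in\mathcal E$ there is $X\in C^\infty(\overline Q)$, vanishing on $\Gamma$, such that $\mathcal C_\eta+\kappa X\subset\mathcal C^\circ_\eta$ for all $\kappa>0$. In particular, $X\in\mathcal C^\circ_\eta$ and $\mathcal C_\eta$ is the closure of $\mathcal C^\circ_\eta$.*

*(iii) A field $\varphi\in W^{2,p}_\Gamma$ is hypertangent at $\eta$ if and only if $\varphi\in\mathcal C^\circ_\eta$.*

*(iv) The cone $\mathcal C^\circ_\eta$ is convex, and $\mathcal C_\eta+\mathcal C^\circ_\eta\subset\mathcal C^\circ_\eta$.*

*Proof.* (i) By a diagonal argument, the relation $w\in A_\eta(x,y)$ is closed in $(\eta,x,y,w)$. By Lemma 3.1(i), contact pairs of a convergent sequence of deformations subconverge to a contact pair of the limit. So the complement of the set in question is closed.

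(ii) A partition of unity gives a smooth field that is inward at every point of $\partial Q$. Multiply it by a smooth nonnegative function whose zero set is $\Gamma$. Now apply Lemma 3.2 to contact pairs ordered so that $x\notin\Gamma$.

(iii) Suppose that $\varphi$ is not hypertangent. Then $\eta_k+\varepsilon_k\varphi_k\notin\mathcal E$ for some $\eta_k\to\eta$ in $\mathcal E$, $\varphi_k\to\varphi$ in $C^1$ and $\varepsilon_k\searrow0$. By Lemma 3.1 there are $x_k\in Q$ and $y_k\in Y$, subconverging to a contact pair $(x,y)$, such that
$$\eta_k(y_k)-\eta_k(x_k)=\varepsilon_k\big(\varphi_k(x_k)-\varphi_k(y_k)\big). \tag{4.1}$$
Hence $\varphi(x)-\varphi(y)\in A_\eta(x,y)$.

Conversely, suppose that (2.1) holds with $w=\varphi(x)-\varphi(y)$ and $x\notin\Gamma$. Moving $x_k$ by $o(\varepsilon_k)$, we may assume $x_k\in Q$. Take a smooth $\chi$ equal to $1$ near $x$ and to $0$ near $y$ and $\Gamma$. There are vectors $e_k\to0$ such that $\varphi_k=\varphi+\chi e_k$ satisfies (4.1) for large $k$. Then $\eta_k+\varepsilon_k\varphi_k\notin\mathcal E$, so $\varphi$ is not hypertangent.

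(iv) The sum of two hypertangents $\varphi_1,\varphi_2$ is hypertangent, because
$$\bar\eta+\varepsilon\bar\varphi=(\bar\eta+\varepsilon\varphi_1)+\varepsilon(\bar\varphi-\varphi_1).$$

Now let $u_1,u_2\in\mathcal C^\circ_\eta$, and fix a contact pair $(x,y)$. Adding $\phi\circ\eta$ with $\phi\in C_c(\Omega;\mathbb R^n)$ does not change differences at contact pairs. Since $\eta_0$ embeds $\Gamma$ in $\Omega$, Tietze's theorem lets us assume $u_i=0$ on $\Gamma$. Approximate $u_i$ uniformly by a smooth $\varphi_i$ that vanishes on $\Gamma$ and has the same values at $x$ and $y$. By (i) and (iii), $\varphi_1+\varphi_2\in\mathcal C^\circ_\eta$. Hence $(u_1+u_2)(x)-(u_1+u_2)(y)\notin A_\eta(x,y)$.

The last assertion holds for any open convex cone and its closure. ∎

*Proof of Theorem 2.4.* Let $X$ be as in Proposition 4.1(ii). If $\varphi\in\mathcal C_\eta\cap W^{2,p}_\Gamma$, then $\varphi+\kappa X$ is hypertangent. It thus belongs to $T_{\bar\eta}(\mathcal E)$ for all $\bar\eta$ near $\eta$. Letting $\kappa\to0$ gives $\varphi\in\widehat T_\eta(\mathcal E)$.

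Conversely, let $\varphi\in\widehat T_\eta(\mathcal E)$. Clearly $\varphi$ vanishes on $\Gamma$. It suffices to show that $\varphi+\kappa X$ is hypertangent for each $\kappa>0$. Let $r$ be the radius associated with $\kappa X$, and let $\bar\varphi\in W^{2,p}_\Gamma$ satisfy $\|\bar\varphi-\varphi-\kappa X\|_{C^1}<r/3$.

Choose $r'>0$ with the following property. For $\bar\eta\in\mathcal E$ within $r'$ of $\eta$ and $0\le\varepsilon\le r'$, the map $\eta^\varepsilon=\bar\eta+\varepsilon\bar\varphi$ is within $r$ of $\eta$ and has positive Jacobian. Moreover, if $\eta^\varepsilon\in\mathcal E$, then $T_{\eta^\varepsilon}(\mathcal E)$ contains some $\varphi'$ with $\|\varphi'-\varphi\|_{C^1}<r/3$.

Suppose that $\eta^\varepsilon\in\mathcal E$, and let $\Phi(s)=\eta^\varepsilon+s\varphi'+o(s)$ be a corresponding curve in $\mathcal E$. For small $s>0$, hypertangency of $\kappa X$ gives
$$\eta^{\varepsilon+s}=\Phi(s)+s\big(\bar\varphi-\varphi'+o(1)\big)\in\mathcal E.$$
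The set $\{\varepsilon\in[0,r']:\eta^\varepsilon\in\mathcal E\}$ contains $0$ and is closed by Lemma 3.1(iii). Hence it is all of $[0,r']$.

The remaining assertions follow from Lemma 3.2 and Example 3.3. ∎

Example 3.3 also disproves the conjecture if $\widehat T_\eta(\mathcal E)$ is defined using strong $W^{2,p}$ convergence, because that only enlarges the cone.

## 5. A single-scale approximation

Let $\tau=T/M$ and $t_k=k\tau$, and let $f_k$ be the mean of $f$ over $(t_{k-1},t_k)$. Start from $\eta_0$ and $\zeta_0=\eta^*$. Given $\eta_{k-1}\in\mathcal E$ and $\zeta_{k-1}\in L^2$, define for $\theta>0$
$$\Psi(b)=R(\eta_{k-1},b)+\frac\rho{2\tau}\|b\|^2,\qquad J_\theta(\eta)=E(\eta)+\frac1\theta\Psi(\eta-\eta_{k-1})-\Big\langle f_k+\frac\rho\tau\zeta_{k-1},\eta-\eta_{k-1}\Big\rangle.$$
By the direct method and Lemma 3.1(iii), $J_\theta$ attains its minimum $m(\theta)$ on $\mathcal E$. The function $m$ is concave in $1/\theta$, and hence locally Lipschitz.

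For $\theta\in(0,\tau]$, the minimizers lie in a fixed $C^1$-compact set, and the multifunction of minimizers has closed graph. The Kuratowski–Ryll-Nardzewski theorem thus gives a Borel selection $\theta\mapsto\eta_{k,\theta}$. It is also measurable into $W^{2,p}$, whose closed balls are closed in $C^1$. Put
$$\beta_{k,\theta}=\frac{\eta_{k,\theta}-\eta_{k-1}}\theta,\qquad\eta_k=\eta_{k,\tau},\qquad v_k=\beta_{k,\tau},\qquad\zeta_k=\frac1\tau\int_0^\tau\beta_{k,\theta}\,d\theta.$$

**Lemma 5.1** (Energy inequality). *The velocity $\zeta_k$ is well defined, and*
$$\begin{aligned}
&E(\eta_k)+\frac\rho2\|\zeta_k\|^2+\frac\rho2\|v_k-\zeta_{k-1}\|^2+\int_0^\tau\Big(\frac\rho{2\tau}\|\beta_{k,\theta}-\zeta_k\|^2+R(\eta_{k-1},\beta_{k,\theta})+R(\eta_{k-1},v_k)\Big)d\theta\\
&\qquad\le E(\eta_{k-1})+\frac\rho2\|\zeta_{k-1}\|^2+\tau\langle f_k,v_k\rangle.
\end{aligned} \tag{5.1}$$

*Proof.* The function $\theta'\mapsto J_{\theta'}(\eta_{k,\theta})-m(\theta')$ is nonnegative and vanishes at $\theta$. Hence $m'(\theta)=-\Psi(\beta_{k,\theta})$ for a.e. $\theta$. Since $m(\theta)\le J_\theta(\eta_{k-1})=E(\eta_{k-1})$, integration gives
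$$m(\tau)+\int_0^\tau\Psi(\beta_{k,\theta})\,d\theta\le E(\eta_{k-1}).$$
In particular, $\theta\mapsto\beta_{k,\theta}$ is square integrable. It remains to insert the identities
$$m(\tau)=E(\eta_k)+\tau R(\eta_{k-1},v_k)+\frac\rho2\|v_k-\zeta_{k-1}\|^2-\frac\rho2\|\zeta_{k-1}\|^2-\tau\langle f_k,v_k\rangle$$
and
$$\int_0^\tau\|\beta_{k,\theta}\|^2d\theta=\tau\|\zeta_k\|^2+\int_0^\tau\|\beta_{k,\theta}-\zeta_k\|^2d\theta.\qquad∎$$

For $t=t_{k-1}+\theta$ with $\theta\in(0,\tau]$, define
$$(\tilde\eta_\tau,\ \underline\eta_\tau,\ \beta_\tau,\ v_\tau,\ \overline\zeta_\tau,\ \underline\zeta_\tau,\ f_\tau)(t)=(\eta_{k,\theta},\ \eta_{k-1},\ \beta_{k,\theta},\ v_k,\ \zeta_k,\ \zeta_{k-1},\ f_k),$$
and set $\tilde\eta_\tau(0)=\eta_0$. Varying the minimizer in a hypertangent direction $\varphi$ gives
$$DE(\tilde\eta_\tau)\langle\varphi\rangle+D_2R(\underline\eta_\tau,\beta_\tau)\langle\varphi\rangle+\frac\rho\tau\langle\beta_\tau-\underline\zeta_\tau,\varphi\rangle-\langle f_\tau,\varphi\rangle\ge0. \tag{5.2}$$
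By Proposition 4.1(ii) and (iii), this holds at time $t$ for all $\varphi\in\mathcal C_{\tilde\eta_\tau(t)}\cap W^{2,p}_\Gamma$. In particular, equality holds for $\varphi\in W^{2,p}_0$.

## 6. Proof of the main result

*Proof of Theorem 2.3.* We pass to subsequences without relabeling.

*Step 1 (a priori bounds).* In (5.1) we estimate
$$\tau\langle f_k,v_k\rangle\le\tau\|f_k\|\|\zeta_{k-1}\|+\frac\rho4\|v_k-\zeta_{k-1}\|^2+\frac{\tau^2}\rho\|f_k\|^2.$$
Summing over $k$ and absorbing $\max_k\|\zeta_k\|$, we obtain
$$E(\eta_k)+\|\zeta_k\|+\|v_k\|\le C,\qquad\int_0^T\big(\|v_\tau-\underline\zeta_\tau\|^2+\|\beta_\tau-\overline\zeta_\tau\|^2\big)dt\le C\tau. \tag{6.1}$$
The dissipation terms are bounded as well. Thus $\eta_k$ is bounded in $W^{2,p}$, and by (R.3) the functions $v_\tau$, $\beta_\tau$ and $\overline\zeta_\tau$ are bounded in $L^2((0,T);W^{1,2})$.

From $J_\theta(\eta_{k,\theta})\le E(\eta_{k-1})$ and Young's inequality we also get
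$$E(\eta_{k,\theta})+\frac{\rho\theta}{4\tau}\|\beta_{k,\theta}\|^2\le E(\eta_{k-1})+\rho\Big\|\zeta_{k-1}+\frac\tau\rho f_k\Big\|^2\le C.$$
Hence $E(\tilde\eta_\tau)\le C$ and $\|\tilde\eta_\tau-\underline\eta_\tau\|\le C\tau$.

*Step 2 (compactness).* The affine interpolants of the $\eta_k$ have derivative $v_\tau$. They are uniformly Lipschitz in $L^2$ and bounded in $W^{2,p}$, which embeds compactly in $C^1$. Therefore they converge, together with $\tilde\eta_\tau$ and $\underline\eta_\tau$, to some $\eta$ in $C^1(\overline Q)$, uniformly in $t$. The limit is Lipschitz in $L^2$ and has bounded energy. It takes values in $\mathcal E$ by Lemma 3.1(iii).

Let $Z=(W^{2,p}_0)^*$. Integrating the equality case of (5.2) over time steps gives
$$\|\zeta_k-\zeta_l\|_Z\le C|t_k-t_l|^{1/2}.$$
As $L^2$ embeds compactly in $Z$, the functions $\overline\zeta_\tau$ converge in $Z$, uniformly in $t$, to some $v$. This limit is weakly continuous in $L^2$, and $\overline\zeta_\tau(t)\rightharpoonup v(t)$ in $L^2$ for every $t>0$.

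Ehrling's inequality $\|b\|\le\varepsilon\|b\|_{W^{1,2}}+C_\varepsilon\|b\|_Z$ shows that $\overline\zeta_\tau\to v$ in $L^2((0,T);L^2)$. The same holds for the time shift $\underline\zeta_\tau$. By (6.1),
$$\overline\zeta_\tau,\ \underline\zeta_\tau,\ \beta_\tau,\ v_\tau\to v=\partial_t\eta\qquad\text{in }L^2((0,T);L^2). \tag{6.2}$$
We may assume that the convergence also holds in $L^2$ for a.e. $t$.

*Step 3 (the inertial term).* Let $\phi\colon[0,T]\to L^2$ be measurable, and write $\phi_k=\phi(t_k)$. Suppose that $\|\phi(t)-\phi_{k-1}\|\le C\tau$ on each $(t_{k-1},t_k]$. By (6.2), replacing $\phi$ with $\phi_{k-1}$ on these intervals changes the integral below by $o(1)$. The definition of $\zeta_k$ and summation by parts then give
$$\frac1\tau\int_0^T\langle\beta_\tau-\underline\zeta_\tau,\phi\rangle\,dt=\langle\zeta_M,\phi_M\rangle-\langle\eta^*,\phi_0\rangle-\sum_{k=1}^M\langle\zeta_k,\phi_k-\phi_{k-1}\rangle+o(1). \tag{6.3}$$
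For a fixed $\phi\in\mathcal V$, this converges to
$$\langle v(T),\phi(T)\rangle-\langle\eta^*,\phi(0)\rangle-\int_0^T\langle v,\partial_t\phi\rangle\,dt.$$

We can also apply (6.3) to $\phi_\tau=\psi(\tilde\eta_\tau-\eta)$, with $\psi$ as in (E.6). The sum then equals $\int_0^T\langle\overline\zeta_\tau,\psi(v_\tau-v)\rangle\,dt$, so the right-hand side of (6.3) tends to $0$.

*Step 4 (the elastic term).* By Proposition 4.1, the set
$$\mathcal P=\{u\in C([0,T]\times\overline Q):u(t)\in\mathcal C^\circ_{\eta(t)}\text{ for all }t\}$$
is an open convex cone. A partition of unity in time shows that it contains a smooth $X\in\mathcal V$.

Fix $\kappa>0$. Since $\phi_\tau\to0$ uniformly, Proposition 4.1(i) and the compactness of $[0,T]$ show that $\kappa X(t)-\phi_\tau(t)\in\mathcal C^\circ_{\tilde\eta_\tau(t)}$ for all $t$, once $\tau$ is small. Insert this field in (5.2) and integrate in time.

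The terms containing $\kappa X$ are bounded by $C\kappa$. The viscous and forcing terms containing $\phi_\tau$ vanish in the limit, because $\phi_\tau\to0$ in $C^1$ uniformly in $t$. The inertial term containing $\phi_\tau$ vanishes by Step 3. Letting $\tau\to0$ and then $\kappa\to0$, and using $\phi_\tau(t)\rightharpoonup0$ in $W^{2,p}$, we find
$$\limsup_{\tau\to0}\int_0^Tg^\psi_\tau\,dt\le0,\qquad g^\psi_\tau=(DE(\tilde\eta_\tau)-DE(\eta))\langle\phi_\tau\rangle.$$

The functions $g^\psi_\tau$ are uniformly bounded, and $\liminf g^\psi_\tau(t)\ge0$ by (E.6). So $g^\psi_\tau\to0$ in $L^1((0,T))$. They are also uniformly Lipschitz in $\psi$ with respect to the $C^2$ norm. A diagonal argument over a countable dense set of $\psi$ gives a subsequence along which, for a.e. $t$, we have $g^\psi_\tau(t)\to0$ for all $\psi$. By (E.6), (E.5) and dominated convergence,
$$\int_0^TDE(\tilde\eta_\tau)\langle\varphi\rangle\,dt\to\int_0^TDE(\eta)\langle\varphi\rangle\,dt\qquad\text{for all }\varphi\in\mathcal V.$$

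*Step 5 (the viscous term and the energy inequality).* For $\varphi\in\mathcal V$, put
$$d_\tau=\big(D_2R(\underline\eta_\tau,\beta_\tau)-D_2R(\eta,v)\big)\langle\varphi\rangle.$$
These functions are bounded in $L^2((0,T))$. Their restrictions to $\{t:\|\beta_\tau(t)\|_{W^{1,2}}\le\Lambda\}$, extended by zero, tend to $0$ a.e. by (6.2) and (R.4). The complementary set has measure at most $C\Lambda^{-2}$. Hence $d_\tau\to0$ in $L^1((0,T))$.

Every $\varphi\in\mathcal V\cap\mathcal P$ is admissible in (5.2) for small $\tau$. Passing to the limit, we obtain
$$\overline L(\varphi):=L(\varphi)+\rho\langle v(T),\varphi(T)\rangle\ge0\qquad\text{for all }\varphi\in\mathcal V\cap\mathcal P. \tag{6.4}$$

Next, let $\xi_j\rightharpoonup\xi$ in $W^{2,p}$ and $b_j\rightharpoonup b$ in $W^{1,2}$. Convexity, homogeneity and (R.4) give
$$R(\xi_j,b_j)\ge D_2R(\xi_j,b_j)\langle b\rangle-\tfrac12D_2R(\xi_j,b)\langle b\rangle\to R(\xi,b).$$
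Together with (R.3) and (6.2), this shows that $\liminf R(\underline\eta_\tau,\beta_\tau)\ge R(\eta,v)$ for a.e. $t$. The same holds with $v_\tau$ in place of $\beta_\tau$. Sum (5.1) up to the step containing $t$. Weak lower semicontinuity and Fatou's lemma then give (2.2) for every $t$. This proves (iii).

*Step 6 (the contact force).* We use Krein's extension theorem [Sch71, V.5.4]. It states that, if a subspace of a normed space meets an open convex cone, then every linear functional on the subspace that is nonnegative on the intersection has a continuous extension that is nonnegative on the cone.

By (6.4), there is thus a finite measure $\sigma$ on $[0,T]\times\overline Q$ that represents $\overline L$ on $\mathcal V$ and is nonnegative on $\mathcal P$. If $u$ is continuous and $u(t)\in\mathcal C_{\eta(t)}$ for all $t$, then $u+\kappa X\in\mathcal P$ for all $\kappa>0$. Hence $\int u\cdot d\sigma\ge0$. With Theorem 2.4, this proves (i).

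We now verify Definition 2.2. If all differences of $u$ at contact pairs vanish, we can apply (i) to $\pm u$ and get $\int u\cdot d\sigma=0$. This gives both the support condition and condition 3.

For $a\in\mathbb Q^n$, the set $U_a=\{(t,x):a\in I_{\eta(t)}(x)\}$ is open in $[0,T]\times\partial Q$. Let $\chi\ge0$ be continuous and vanish on the rest of $[0,T]\times\partial Q$. By Lemma 3.2, (i) applies to $u=\chi a$. So $g\cdot a\ge0$ holds $|\sigma|$-a.e. on $U_a$. Since the cones $I_{\eta(t)}(x)$ are open, condition 2 follows.

*Step 7 (the Hölder estimate).* The deformations $\eta(t)$ lie in a compact set $\mathcal S\subset\mathcal E$ determined by the a priori bounds. These bounds also determine a modulus of continuity for $t\mapsto\eta(t)$ in $C^1$.

By Proposition 4.1 and compactness, there are $c>0$ and finitely many smooth fields $X_i$, vanishing on $\Gamma$, with the following property. For every ball of radius $c$ in $\mathcal S$ there is an index $i$ such that $X_i-u\in\mathcal C^\circ_\xi$ for all $\xi$ in the ball and all $\|u\|_\infty\le c$.

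It suffices to treat small $\delta=t-s>0$. Choose $\vartheta\in C^1([0,T];[0,1])$ equal to $1$ on $[s,t]$, supported within distance $\delta$ of it, and with $\int|\vartheta'|\le2$. One field $X_i$ then serves for all times in the support of $\vartheta$.

Let $\chi_\varepsilon$ be a standard cutoff, equal to $1$ on $\partial Q$ and supported within distance $\varepsilon$ of it. This layer has volume at most $C\varepsilon$, so $\Phi=\chi_\varepsilon X_i$ satisfies
$$\|\Phi\|\le C\varepsilon^{1/2},\qquad\|\Phi\|_{W^{1,2}}\le C\varepsilon^{-1/2},\qquad\|\Phi\|_{W^{2,p}}\le C\varepsilon^{-2+1/p}.$$
Apply (i) to $\vartheta(\Phi-u)$, and take the supremum over continuous $u$ with $|u|\le c$. This gives
$$c\,|\sigma|([s,t]\times\partial Q)\le\overline L(\vartheta\Phi)\le C\big(\varepsilon^{1/2}+\delta\varepsilon^{-2+1/p}+\delta^{1/2}\varepsilon^{-1/2}\big).$$
The first term bounds the inertial and forcing contributions, the second the elastic one, and the third the viscous one. For $\varepsilon=\delta^{2\gamma}$, each term is at most $\delta^\gamma$. This proves (ii). ∎

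## 7. Optimality of the time regularity

### 7.1. The Hölder exponent

*Proof of Theorem 2.5(a).*

*Step 1 (the initial velocity).* Fix $\phi\in C_c^\infty((-1,1))$ with $\phi(0)=1$. For numbers $\varepsilon_j\in(0,1)$ to be chosen, set
$$a_j=\frac1{j!},\qquad b_j=a_{j+1}^{2/p},\qquad\delta_j=\frac{b_j}{a_j}\varepsilon_j^{5/2-1/p},\qquad V_j=-\sum_{i\le j}a_i\varepsilon_i^{-1/2}\phi\Big(\frac{x_n}{\varepsilon_i}\Big)e_n.$$
The $V_j$ converge in $L^2$ to some $\eta^*$, and $\|\eta^*-V_j\|\le Cb_j^{p/2}$.

For fixed $j$, the quantity $\delta_j^\gamma$ is a constant multiple of $\varepsilon_j^{1/2}$. Also, $\delta_j^{1/2}\varepsilon_j^{-1}\to0$ as $\varepsilon_j\to0$, because $p>2$. We can therefore choose the $\varepsilon_j$ inductively so small that $\delta_j\le1/j$ and
$$\delta_j\|\nabla^2V_j\|_{L^p}\le Cb_j,\qquad\delta_j^{1/2}\|V_j\|_{W^{1,2}}+j\,\omega(\delta_j)\|V_j\|_\infty\le b_j^p. \tag{7.1}$$
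Here and below, $C$ is independent of $j$.

*Step 2 (a small impulse forces almost free motion).* Let $\eta$ be a solution as in the statement, and put $v=\partial_t\eta$. Suppose that $|\sigma|([0,\delta_j]\times\partial Q)\le j\,\omega(\delta_j)$ for infinitely many $j$, and consider such a $j$. By (2.2), for a.e. $t$,
$$\frac1p\|\nabla^2\eta(t)\|_{L^p}^p+\frac12\|v(t)-\eta^*\|^2\le\langle\eta^*-v(t),\eta^*\rangle.$$
Let $H$ be the essential supremum of the left-hand side over $(0,\delta_j)$.

Test the equation with $V_j$. Since $DW(\nabla\eta)$ is bounded and $v\in L^2((0,T);W^{1,2})$, (7.1) gives, for a.e. $t<\delta_j$,
$$\langle\eta^*-v(t),V_j\rangle=\int_0^t\big(DE(\eta)+D_2R(\eta,v)\big)\langle V_j\rangle\,ds-\int_{[0,t]\times\partial Q}V_j\cdot d\sigma\le Cb_jH^{1-1/p}+Cb_j^p.$$
Hence
$$H\le Cb_jH^{1-1/p}+Cb_j^p+Cb_j^{p/2}H^{1/2},$$
and so $H\le Cb_j^p$. It follows that $U=\eta(\delta_j)-\mathrm{id}-\delta_jV_j$ satisfies
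$$\|U\|\le C\delta_ja_{j+1},\qquad\|\nabla^2U\|_{L^p}\le Cb_j.$$

*Step 3 (almost free motion penetrates the floor).* On the face $\{x_n=0\}$, the constraint gives
$$U_n\ge\delta_ja_j\varepsilon_j^{-1/2}=b_j\varepsilon_j^{2-1/p}.$$
For $0<r\le1$, the one-dimensional inequality $|u(0)|\le C\int_0^r(r^{-1}|u|+r|u''|)$ and Hölder's inequality yield
$$\int_{\{x_n=0\}}|U|\le Cr^{-1/2}\|U\|+Cr^{2-1/p}\|\nabla^2U\|_{L^p}.$$
Take $r=\kappa\varepsilon_j$ and divide by $b_j\varepsilon_j^{2-1/p}$. We obtain
$$1\le\frac{C\kappa^{-1/2}}{j+1}+C\kappa^{2-1/p}.$$
This is false if we first choose $\kappa$ small and then $j$ large. ∎

### 7.2. A singular contact force

As in the linear theory of Petrov and Schatzman [PS02], we reduce the motion of the contact point to a convolution equation. We then arrange that this motion is too rough to vanish on a set of positive measure.

*Proof of Theorem 2.5(b).*

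*Step 1 (spectral preliminaries).* Let $Q$ be the union of $Q_1=(0,1)$, $Q_2=(2,3)$ and $Q_3=(4,5)$. Let $B\ge1$ be the self-adjoint operator on $L^2(Q_1)$ with domain $H^2(Q_1)$ and
$$\|Bu\|^2=\|u\|^2+\|u''\|^2.$$
By interpolation, the domain of $B^{s/2}$ is $H^s(Q_1)$ for $0\le s\le2$. Let $(e_k)$ be an orthonormal eigenbasis, with eigenvalues $\mu_k$. Note that $B1=1$. Put
$$w_\lambda=\sum_{\lambda\le\mu_k<2\lambda}e_k(0)e_k,\qquad S(\lambda)=\|w_\lambda\|^2=w_\lambda(0).$$
Applying $|u(0)|^2\le C\|u\|\|u\|_{H^1}$ to $w_\lambda$ gives $S(\lambda)\le C\lambda^{1/2}$.

On the other hand, $S(2^i)\ge2^{i/3}$ for infinitely many $i$. Otherwise $\sum e_k(0)^2\mu_k^{-2/5}$ would converge, and evaluation at $0$ would be bounded on $H^{2/5}$. So we can choose powers of two $\lambda_j\ge2$ with $\lambda_{j+1}\ge\lambda_j^2$ and $S(\lambda_j)\ge\lambda_j^{1/3}$. Define
$$h(s)=\frac12\sum_j\frac{\lambda_j^{5/8}\cos(\lambda_js)}{S(\lambda_j)}B^{-1/2}w_{\lambda_j}.$$
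The $j$-th term has norm at most $\lambda_j^{-1/24}$. Thus $h\colon\mathbb R\to L^2(Q_1)$ is bounded and continuous.

*Step 2 (the material).* Let $W(a)=(1/a-2)_+^3$ for $a>0$, and $W(a)=\infty$ otherwise. Put $s(\eta)=\int_{Q_2}(\eta-\mathrm{id})$ and $\ell(b)=\int_{Q_3}b$. Define
$$E(\eta)=\frac12\|B(\eta-\mathrm{id})\|_{L^2(Q_1)}^2+\frac12\|\eta''\|^2_{L^2(Q_2\cup Q_3)}+\int_QW(\eta'),$$
$$R(\eta,b)=\big\|B^{1/2}b-\ell(b)h(s(\eta))\big\|^2_{L^2(Q_1)}+\|b'\|^2_{L^2(Q_2\cup Q_3)}.$$

On a sublevel set of $E$, the derivative $\eta'$ is uniformly $\frac12$-Hölder continuous. So a small minimum $\varepsilon$ of $\eta'$ costs energy at least $c/\varepsilon$, which gives (E.2). In (E.6) we have $g_k^\psi=\int\psi|\eta_k''-\eta''|^2+o(1)$. The other assumptions on $E$ are immediate. Those on $R$ follow because $h$ is bounded and continuous and $s$ is weakly continuous.

Let $\eta^*=-1$ on $Q_1$ and $\eta^*=1$ on $Q_2\cup Q_3$.

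*Step 3 (the motion of the contact point).* Consider any weak solution with contact force. On some interval $[0,t_0]$ with $t_0<T$, we have $\eta'>1/2$ and contact can occur only at $x=0$. There we regard $\sigma$ as a scalar measure in time.

Testing with the indicator of $Q_2$ gives $s(\eta(t))=t$. Testing with the indicator of $Q_3$ shows that $\ell(t):=\ell(\partial_t\eta(t))$ belongs to $H^1\subset C^{1/2}$ and satisfies $\ell(0)=1$. Decreasing $t_0$, we may assume $\ell\ge1/2$.

Testing with $e_k$ shows that $u_k=\langle\eta-\mathrm{id},e_k\rangle$ solves
$$(\partial_t+\mu_k)^2u_k=e_k(0)\sigma+2\ell(t)\mu_k^{1/2}\langle h(t),e_k\rangle.$$
Let $G_\mu(t)=te^{-\mu t}\mathbf 1_{t>0}$. Then $z(t)=\eta(t,0)=\sum e_k(0)u_k(t)$ is given on $[0,t_0]$ by
$$z=-te^{-t}+G*\sigma+\sum_jz_j,\qquad G=\sum_ke_k(0)^2G_{\mu_k}. \tag{7.2}$$
Here $\lambda_j^{-5/8}z_j$ is a convex combination of the functions
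$$\int_0^tG_\mu(r)\,\ell(t-r)\cos(\lambda_j(t-r))\,dr,\qquad\mu\in[\lambda_j,2\lambda_j).$$

We have $\|G_\mu\|_{L^1}=\mu^{-2}$, and the measure $G_\mu''$ has mass at most $4$. Consequently,
$$|z_j(t)|\le C\lambda_j^{5/8}\min\{t^2,\lambda_j^{-2}\},\qquad|z_j''|\le C\lambda_j^{5/8}. \tag{7.3}$$
Write $\Delta_du(t)=u(t+d)-2u(t)+u(t-d)$. The bound $S(\lambda)\le C\lambda^{1/2}$ also gives
$$\|\Delta_dG\|_{L^1}\le C\sum_ke_k(0)^2\min\{d^2,\mu_k^{-2}\}\le Cd^{3/2}. \tag{7.4}$$

Finally, replace $\ell(t-r)$ by $\ell(t)$ in the integrals above, and extend them to $(0,\infty)$. For $t$ bounded away from $0$, each integral then equals
$$\ell(t)\operatorname{Re}\frac{e^{i\lambda_jt}}{(\mu+i\lambda_j)^2}+O(\lambda_j^{-5/2}).$$
On the relevant range of $\mu$, we have $\operatorname{Im}(\mu+i\lambda_j)^{-2}\le-\frac2{25}\lambda_j^{-2}$. Hence there are phases $\alpha_j$ and numbers $c_j\in[\frac2{25},\frac12]$ such that
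$$z_j(t)=c_j\lambda_j^{-11/8}\ell(t)\cos(\lambda_jt+\alpha_j)+O(\lambda_j^{-15/8}). \tag{7.5}$$

*Step 4 (conclusion).* Suppose that $\sigma$ vanishes on $[0,t_0]$. Then (7.2) and (7.3) give $z(t)=-te^{-t}+O(t^{11/8})$, which is negative for small $t>0$. This violates the constraint, so $\sigma\ne0$ on $[0,t_0]$.

Since $\sigma$ is supported in $\{z=0\}$, it remains to show that this set is null. Suppose that $z=0$ on a compact set $F\subset(0,t_0)$ of positive measure. Put
$$d_j=\pi/\lambda_j,\qquad F_j=F\cap(F+d_j)\cap(F-d_j).$$
Then $|F\setminus F_j|\to0$, and $\Delta_{d_j}z=0$ on $F_j$.

Apply $\Delta_{d_j}$ to (7.2). By (7.3), (7.4) and $\lambda_{i+1}\ge\lambda_i^2$, all terms other than $z_j$ together contribute $o(\lambda_j^{-11/8})$ in $L^1(F)$. By (7.5),
$$\Delta_{d_j}z_j=-4c_j\lambda_j^{-11/8}\ell(t)\cos(\lambda_jt+\alpha_j)+O(\lambda_j^{-15/8})\qquad\text{on }F.$$
It follows that $\int_F|\cos(\lambda_jt+\alpha_j)|\,dt\to0$. This contradicts the Riemann–Lebesgue lemma, by which $\int_F\cos^2(\lambda_jt+\alpha_j)\,dt\to|F|/2$. ∎
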